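# Convergence Rates for Nonconvex Generalized Fréchet Means in Hadamard Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Convergence rates for generalized Fréchet means usually rest on an entropy bound for the descriptor space. In Hadamard spaces this bound is known to be unnecessary for the classical Fréchet mean and its convex relatives. We study nonconvex costs, for bounded data in an arbitrary separable Hadamard space. We obtain entropy-free rates for every cost that is a nondecreasing Lipschitz function of the distances to $k$ centers. For $k$-means, the excess risk is at most of order $\sqrt{k\log(2k)/n}$. Under a growth condition with exponent $\gamma\ge2$, the centers converge at rate $n^{-1/(2\gamma-1)}$, and no estimator does better uniformly, already for $k=2$. Quadratic growth thus gives the minimax rate $n^{-1/3}$, in contrast to $n^{-1/2}$ in Hilbert spaces. For principal geodesics, no estimator is uniformly consistent.

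## 1 Introduction

A cost function $\mathfrak c\colon\mathcal Y\times\mathcal Q\to\mathbb R$ assigns to a $\mathcal Y$-valued random variable $Y$ its *generalized Fréchet means*, the minimizers $m$ of $F(q)=\mathbb E[\mathfrak c(Y,q)]$. They are estimated by minimizers $m_n$ of the sample average $F_n$ of the cost. If $\mathfrak c$ is the squared distance to a point, this is the classical Fréchet mean. The squared distance to a set of $k$ points gives *$k$-means*, and the squared distance to a geodesic gives *principal geodesics* [Huc11, Nye11].

Schötz [Sch19] derives rates from a quadruple inequality, a growth condition with exponent $\gamma$, and an entropy condition. With finite-dimensional entropy the rate is $n^{-1/(2\gamma-2)}$. His main examples are Hadamard spaces, which include Hilbert spaces, hyperbolic spaces and spaces of phylogenetic trees. In his Appendix B he names $k$-means and the fitting of hyperplanes as problems that do not profit from the quadruple inequality.

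The entropy condition has since been removed for convex costs. For the classical mean this was done in [LPRS23] under a lower curvature bound, and in [Esc24, BS25] in general. Power means and medians are treated in [Sch25, Sch26]. The general results use algorithmic stability: replacing one observation moves $m_n$ very little. This fails for $k$-means, where one observation can decide between distant local minima.

For $k$-means, consistency is known in general metric spaces [Jaf25], and there is a central limit theorem in Euclidean spaces [Pol82]. In Hilbert spaces the excess risk is at most of order $k/\sqrt n$ [BDL08], and of order $\sqrt{k/n}$ up to logarithms [FMN16, AC21]. Faster rates hold under margin conditions [Lev15].

The Hilbert space bounds come from dimension-free uniform convergence of $F_n$ to $F$. In Hadamard spaces there is no such convergence, even for $k=1$; see the end of Appendix E. Nor can entropy be gained by passing to the convex hull of the data, as the closed convex hull of three points may be noncompact [Goo26, Lyt26]. We know of no earlier dimension-free rate for $k$-means in general Hadamard spaces.

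### 1.1 Our Contribution

We prove three things.

(a) Entropy is unnecessary for every Lipschitz cost that is *monotone* in the distances to the centers, convex or not (Theorem 1). For $k$-means the bounds contain no logarithm of $n$ (Theorem 2).

(b) Without entropy, the exponent $1/(2\gamma-2)$ of [Sch19] becomes $1/(2\gamma-1)$. No estimator avoids this loss (Theorem 3).

(c) For principal geodesics, there is no entropy-free rate at all (Theorem 4).

The table lists the resulting dimension-free rates for fixed $k$.

| | Hilbert spaces | Hadamard spaces |
|---|---|---|
| Fréchet mean, distance | $n^{-1/2}$ | $n^{-1/2}$ [Esc24, BS25] |
| $k$-means, excess risk | $n^{-1/2}$ | $n^{-1/2}$ (Theorem 2) |
| $k$-means, distance, $\gamma=2$ | $n^{-1/2}$ | $n^{-1/3}$ (Theorems 2, 3) |
| principal geodesic, excess risk | $n^{-1/2}$ | none (Theorem 4) |

For the upper bounds we approximate each empirical center by a short walk that steps towards observations. The approximation is *one-sided*: the end of the walk is hardly farther from the data than the center is, but it may be much closer. Minimality of $m_n$ turns this into a two-sided bound, which can be chained.

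Several ingredients have a history. The walk is a relative of the inductive mean [Stu03], the proximal steps of [Bač14] and the core-set iteration of [BC03]. Describing cluster means by a few sample points goes back to [IKI94]. The chaining combines sample compression [LW86] with PAC-Bayesian chaining [AB07], which was applied to $k$-means in [AC21]. Our lower bounds use a random-subset device from stochastic convex optimization [SSSS10, Fel16]. There it defeats uniform convergence. Combined with a nonconvex cost, it applies to every estimator.

### 1.2 Outline

Section 2 contains the general result and Section 3 the geometric lemma behind it. Section 4 treats $k$-means and principal geodesics. The proofs are in the appendices.

## 2 Abstract Results

### 2.1 Setting

The *data space* $(\mathcal Y,d)$ is a separable Hadamard space. That is, it is complete and geodesic, and every constant-speed geodesic $(x_\lambda)_{\lambda\in[0,1]}$ and every point $z$ satisfy
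$$d(x_\lambda,z)^2\le(1-\lambda)d(x_0,z)^2+\lambda d(x_1,z)^2-\lambda(1-\lambda)d(x_0,x_1)^2. \tag{1}$$
For points $y_1,\dots,y_n$ and a probability vector $w$, the *weighted mean* $b(w)$ is the unique minimizer of $p\mapsto\sum_iw_id(y_i,p)^2$. By [Stu03, Proposition 4.4],
$$\sum_iw_i\big(d(y_i,p)^2-d(y_i,b(w))^2\big)\ge d(p,b(w))^2\quad\text{for all }p\in\mathcal Y. \tag{2}$$

The *descriptor space* $\mathcal Q=\mathcal Y^k$ consists of tuples $q=(q^1,\dots,q^k)$ of *centers*. The cost has the form
$$\mathfrak c(y,q)=\Phi\big(d(y,q^1),\dots,d(y,q^k)\big).$$
Let $Y_1,\dots,Y_n$ be independent copies of $Y$, and set $F(q)=\mathbb E[\mathfrak c(Y,q)]$ and $F_n(q)=\frac1n\sum_i\mathfrak c(Y_i,q)$. The *loss* is the pseudo-metric
$$\mathfrak l(p,q)=\min_\sigma\max_l d(p^l,q^{\sigma(l)}),$$
where $\sigma$ runs through the permutations that leave $\Phi$ invariant. The letter $C$ denotes universal constants, which may change from line to line.

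### 2.2 Rate of Convergence in Probability

**Assumptions.**

- `Diameter`: $\operatorname{diam}(\mathcal Y)=1$.
- `Monotone`: $\Phi\colon[0,1]^k\to\mathbb R$ is nondecreasing in each argument and $2$-Lipschitz for the maximum norm.
- `Growth`: There are $m\in\mathcal Q$, $\gamma\ge2$ and $c_{\mathsf g}>0$ with $F(q)-F(m)\ge c_{\mathsf g}\,\mathfrak l(m,q)^\gamma$ for all $q\in\mathcal Q$.

The values $1$ and $2$ in the first two assumptions are normalizations. If $Y$ has bounded support in an unbounded Hadamard space, one takes for $\mathcal Y$ the closed convex hull of the support. Projecting the centers onto this hull does not increase a monotone cost.

`Monotone` holds for $\min_l d(y,q^l)^\alpha$ with $\alpha\in[1,2]$, which includes $k$-medians and $k$-means, and for truncations of these costs. It holds for the soft clustering cost $-\beta^{-1}\log\sum_le^{-\beta d(y,q^l)^2}$. For $k=1$ it covers all nondecreasing Lipschitz transformations of the distance, such as those of redescending M-estimators.

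Call a minimizer of $F_n$ *barycentric* if each of its centers is a weighted mean of $Y_1,\dots,Y_n$.

**Lemma 1.** Under `Diameter` and `Monotone`, the minimum of $F_n$ over $\mathcal Q$ is attained by a barycentric minimizer.

**Theorem 1 (Convergence rate in probability).** Assume `Diameter` and `Monotone`. Let $t\ge1$ and $a=(k\log(4n)+t)/n$.

(i) With probability at least $1-e^{-t}$, every barycentric minimizer satisfies
$$F(m_n)-\inf F\le C\sqrt a.$$

(ii) Assume also `Growth`. With probability at least $1-e^{-t}$, every barycentric minimizer satisfies
$$\mathfrak l(m,m_n)\le A\,a^{\frac1{2\gamma-1}},$$
where $A$ depends only on $\gamma$ and $c_{\mathsf g}$.

Lemma 1 is proved in Appendix A and Theorem 1 in Appendix C.

### 2.3 Rate of Convergence in Expectation

Integrating the tail bounds gives the following.

**Corollary 1.** Let $m_n$ be a measurable barycentric minimizer and $\kappa>0$. Under the assumptions of Theorem 1(i) and (ii), respectively,
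$$\mathbb E[F(m_n)]-\inf F\le C\sqrt{\frac{k\log(4n)}n},\qquad \mathbb E[\mathfrak l(m,m_n)^\kappa]\le A\Big(\frac{k\log(4n)}n\Big)^{\frac\kappa{2\gamma-1}},$$
where $A$ depends only on $\gamma,c_{\mathsf g},\kappa$.

## 3 One-Sided Approximation

Fix $y_1,\dots,y_n\in\mathcal Y$. A *walk* has three parameters: a starting point $o\in\mathcal Y$, a radius $\delta>0$, and $s\in\mathbb N$. Set $r=\min(\delta,2/\sqrt s)$ and define step lengths
$$\eta_\tau=\begin{cases}0&\text{if }\tau<s\text{ and }r=\delta,\\ 2/(\tau+2)&\text{if }\tau<s\text{ and }r<\delta,\\ r/\sqrt s&\text{if }s\le\tau<2s.\end{cases}$$

A *code* $c$ consists of letters $i_0,\dots,i_{2s-1}\in\{0,\dots,n\}$ and a time $T\in\{s,\dots,2s-1\}$. Start at $p_0=o$. If $i_\tau=0$, set $p_{\tau+1}=p_\tau$. Otherwise move from $p_\tau$ towards $y_{i_\tau}$ by the distance $\min(\eta_\tau,d(p_\tau,y_{i_\tau}))$. The output is $p(c)=p_T$.

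Let $\Pi$ be the distribution on codes under which all entries are independent, $T$ is uniform, and each letter is $0$ with probability $1/2$ and uniform on $\{1,\dots,n\}$ otherwise.

For $\rho\in(0,1]$ and $x,p\in\mathcal Y$, define
$$\mathcal W_\rho=\Big\{w\in\big[0,\tfrac1{\rho n}\big]^n:\sum_iw_i\le1\Big\},\qquad \psi_x(p)=\max_{w\in\mathcal W_\rho}\sum_iw_i\big(d(y_i,p)-d(y_i,x)\big).$$
Since weights may be lowered to zero,
$$\sum_iw_i\big(d(y_i,p)-d(y_i,x)\big)_+\le\psi_x(p)\quad\text{for all }w\in\mathcal W_\rho. \tag{3}$$

**Lemma 2 (One-sided approximation).** Assume `Diameter`. Let $x=b(w^*)$ for a probability vector $w^*\in\mathcal W_\rho$, and let $d(o,x)\le\delta$. The set of codes with
$$d(p(c),x)\le3r\qquad\text{and}\qquad\psi_x(p(c))\le4r/\sqrt s$$
has $\Pi$-measure at least $(\rho/4)^{2s}$.

The proof is in Appendix A. The triangle inequality alone would give $\psi_x\le3r$. All our upper bounds come from the additional factor $s^{-1/2}$. Note that neither $\Pi$ nor the map $c\mapsto p(c)$ depends on $x$.

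## 4 Application of the Abstract Results

### 4.1 Clustering in Hadamard Spaces

Let $\mathfrak c(y,q)=\min_ld(y,q^l)^2$. For this cost we can remove the factor $\log n$ and allow all minimizers.

**Theorem 2 (Rates for $k$-means).** Assume `Diameter` and let $t\ge1$.

(i) With probability at least $1-e^{-t}$, every minimizer of $F_n$ satisfies
$$F(m_n)-\inf F\le C\sqrt{\frac{k\log(2k)+t}{n}}.$$

(ii) Assume also `Growth`. With probability at least $1-e^{-t}$, every minimizer of $F_n$ satisfies
$$\mathfrak l(m,m_n)\le A\,(t/n)^{\frac1{2\gamma-1}},$$
where $A$ depends only on $k,\gamma,c_{\mathsf g}$.

The proof is in Appendix C. Part (i) is optimal up to the factor $\sqrt{\log(2k)}$, because a minimax lower bound of order $\sqrt{k/n}$ holds in high-dimensional Euclidean balls for $k\ge3$ and $n\ge Ck$ [BLL98].

### 4.2 Hilbert Spaces

As a benchmark, let $\mathcal Y$ be a convex subset of a Hilbert space and write $q^l=m^l+x^l$ with $|x^l|\le\delta$. The $k$-means cost is a $1$-Lipschitz function of the vector $(|x^l|^2-2\langle y-m^l,x^l\rangle)_l$. By the vector contraction inequality [Mau16], the expected supremum of the centered empirical process on this ball is at most $Ck\delta/\sqrt n$. Peeling [Sch19, Lemma 2] gives the rate $n^{-1/(2\gamma-2)}$, as in finite dimensions.

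In Hadamard spaces our proof yields $\sqrt{\delta/n}$ in place of $\delta/\sqrt n$. This is the modulus of cube root asymptotics [KP90], which typically arises from discontinuous costs. Here the cost is Lipschitz, but the slower rate is nevertheless the true one.

### 4.3 Optimality

**Theorem 3 (Minimax lower bound).** There is a separable Hadamard space of diameter $1$ with the following property for $2$-means. For every $\gamma\ge2$ there are $c_{\mathsf g},c>0$ such that, for every $n$ and every estimator $\hat m_n$, some finitely supported distribution satisfies `Growth` with $\gamma,c_{\mathsf g}$ and
$$\mathbb P\Big(\mathfrak l(m,\hat m_n)\ge c\,n^{-\frac1{2\gamma-1}}\Big)\ge\frac12.$$

The proof is in Appendix D. For $\gamma=2$ the mechanism is as follows. Observations on the boundary between the two clusters create $\exp(c\delta^{-2})$ equally good positions for one center, at mutual distances of order $\delta$. A fraction of order $\delta$ of the observations breaks the tie, and each of them carries a bounded amount of information. Finding the best position therefore takes about $\delta^{-3}$ observations.

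### 4.4 Principal Geodesics

Now let $\mathcal Q$ be the set of geodesic segments $\sigma\subset\mathcal Y$, with $\mathfrak c(y,\sigma)=d(y,\sigma)^2$. For bounded convex subsets of Hilbert spaces, the excess risk is of order at most $n^{-1/2}$ in every dimension [MP10].

**Theorem 4 (No rate for principal geodesics).** There are a separable Hadamard space of diameter $1$ and a constant $c>0$ such that, for every $n$ and every estimator $\hat\sigma_n$, some finitely supported distribution satisfies
$$\mathbb P\big(F(\hat\sigma_n)-\inf F\ge c\big)\ge\frac12.$$

The proof is in Appendix E.

## 5 Further Research

We assume bounded data, whereas [Sch19] needs only moments. Entropy-free rates for nonconvex costs under moment conditions remain to be found, as do the sharp rates for growth exponents below $2$. We do not know whether the logarithm in Theorem 1 is needed for general monotone costs. The spaces in Theorems 3 and 4 are built for the purpose, and it would be useful to know how much of these effects appears in tree spaces with many leaves.

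## Appendix A Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* Fix $x\in\mathcal Y$. The function $p\mapsto\max_i(d(Y_i,p)^2-d(Y_i,x)^2)$ is continuous and, by (1), strongly convex. It therefore has a minimizer $x'$ [Stu03, Proposition 1.7], and $d(Y_i,x')\le d(Y_i,x)$ for all $i$.

The set
$$V=\{v\in\mathbb R^n:\text{there is }p\text{ with }v_i\ge d(Y_i,p)^2\text{ for all }i\}$$
is convex by (1) and is closed under increasing coordinates. No point is strictly closer than $x'$ to all observations, so $(d(Y_i,x')^2)_i$ lies on the boundary of $V$. A supporting hyperplane there has a nonnegative inner normal $w$. After normalizing $w$, we have $x'=b(w)$.

By `Monotone`, replacing each center by such a point does not increase $F_n$. The map $b$ is continuous on the simplex [Stu03, Theorem 6.3]. Hence the tuples of weighted means form a compact set, on which $F_n$ attains its minimum. ∎

*Proof of Lemma 2.* Let $p'$ result from a step of nominal length $\eta$ from $p$ towards $y$, and set $u=d(y,p)-d(y,x)$. We claim that
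$$d(p',x)^2\le d(p,x)^2-2\eta u+\eta^2. \tag{4}$$
This is clear if $p=y$. Otherwise put $D=d(y,p)$ and $\xi=\min(\eta,D)$. By (1) and $d(p,x)\ge|u|$,
$$d(p',x)^2\le d(p,x)^2-\frac\xi D\big(d(p,x)^2+D^2-(D-u)^2\big)+\xi^2\le d(p,x)^2-2\xi u+\xi^2.$$
If $\xi<\eta$, then $\xi=D\ge u$, and the last expression is increasing in $\xi$ on $[u,\infty)$. This proves (4).

Next, (2), (3) and `Diameter` give $d(p,x)^2\le2\psi_x(p)$.

Generate a random code as follows. Given the past, choose $w\in\mathcal W_\rho$ attaining $\psi_x(p_\tau)$. Let $i_\tau=i$ with probability $w_i$, and $i_\tau=0$ with the remaining probability. Let $T$ be independent and uniform. By (4), the numbers $e_\tau=\mathbb E[d(p_\tau,x)^2]$ satisfy
$$e_{\tau+1}\le e_\tau-2\eta_\tau\mathbb E[\psi_x(p_\tau)]+\eta_\tau^2\le(1-\eta_\tau)e_\tau+\eta_\tau^2. \tag{5}$$

If $r=\delta$, then $e_s=e_0\le r^2$. If $r<\delta$, induction in (5) gives $e_\tau\le4/(\tau+2)$ for $\tau\le s$, and again $e_s\le r^2$. Summing the first inequality of (5) from time $s$ onwards yields
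$$\mathbb E[\psi_x(p_T)]\le r/\sqrt s,\qquad\mathbb E[d(p_T,x)^2]\le2r^2.$$

By Markov's inequality, both asserted bounds hold with probability at least $1-\frac14-\frac29>\frac12$. Each letter has conditional probability at most $2/\rho$ times its probability under $\Pi$. So the set of good codes has $\Pi$-measure at least $\frac12(\rho/2)^{2s}\ge(\rho/4)^{2s}$. ∎

## Appendix B Chaining

Write $Pf$ for the integral of $f$ under the law of $Y$, and $P_nf=\frac1n\sum_if(Y_i)$.

A *scheme of size $N$* is a finite set of codes with a probability measure $\Pi$, both deterministic. Each code $c$ has a deterministic set $I_c$ of at most $N$ indices, and a bounded function $f_c\colon\mathcal Y\to\mathbb R$ that depends measurably on $(Y_i)_{i\in I_c}$ only.

**Lemma 3.** Let $0<N_1\le\dots\le N_J$ and $b_j,v_j>0$. For $j=1,\dots,J$ take a scheme of size $N_j$ with measure $\Pi_j$. Level $0$ has a single code, forming the set $G_0$, with a deterministic bounded function $f_0$. With probability at least $1-\sum_je^{-N_j}$, the following holds.

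Let $G_1,\dots,G_J$ be any sets of codes such that $\Pi_j(G_j)\ge e^{-N_j}$ and
$$\|f_c-f_{c'}\|_\infty\le b_j,\qquad P_n(f_c-f_{c'})^2\le v_j\qquad\text{for all }c\in G_j,\ c'\in G_{j-1}.$$
Then some $c\in G_J$ satisfies
$$(P-P_n)(f_c-f_0)\le\sum_{j=1}^J\Big(6\sqrt{\frac{v_jN_j}n}+\frac{10b_jN_j}n\Big).$$

*Proof.* Fix $j$ and set $\lambda=\min\big(1/(2b_j),\sqrt{N_j/(nv_j)}\big)$. For codes $c,c'$ of levels $j,j-1$, let $h$ be $f_c-f_{c'}$ clipped to $[-b_j,b_j]$, and put
$$Z_{c,c'}=\prod_{i=1}^n\exp\big(\lambda(Ph-h(Y_i))-\lambda^2h(Y_i)^2\big).$$

Condition on the observations indexed by $I_c\cup I_{c'}$. Each of their factors is at most $e$. The other factors are independent, and they have mean at most $1$ because $e^{-x-x^2}\le1-x$ for $|x|\le\frac12$. Thus $\mathbb E[Z_{c,c'}]\le e^{2N_j}$. By Markov's inequality, outside an event of probability $e^{-N_j}$, the integral of $Z$ under $\Pi_j\otimes\Pi_{j-1}$ is at most $e^{3N_j}$. This event does not involve the sets $G_j$.

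Let $A_j$ be the average of $(P-P_n)f_c$ under $\Pi_j(\,\cdot\mid G_j)$. The set $G_j\times G_{j-1}$ has measure at least $e^{-2N_j}$, and no clipping occurs on it. Jensen's inequality gives
$$A_j-A_{j-1}\le\lambda v_j+\frac{5N_j}{n\lambda}\le6\sqrt{\frac{v_jN_j}n}+\frac{10b_jN_j}n.$$
Sum over $j$ and choose $c\in G_J$ with $(P-P_n)f_c\le A_J$. ∎

## Appendix C Proofs of Theorems 1 and 2

Assume `Diameter` and `Monotone`. For the $k$-means cost, assign each observation to one nearest center of a minimizer $m_n$. This defines its *clusters*. By (2), every center with a nonempty cluster is the unweighted mean of that cluster.

Call a minimizer $m_n$ *$\rho$-regular* in either of two cases:

- $\rho=1/n$ and $m_n$ is barycentric;
- the cost is that of $k$-means and every cluster has at least $\rho n$ elements.

In both cases Lemma 2 applies to each center with this $\rho$.

### C.1 A Local Bound

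**Lemma 4.** Fix $m\in\mathcal Q$, $\delta\in(0,2]$, $\rho,\varepsilon\in(0,1]$ and $\Lambda\ge k\log(4/\rho)$. Put $a=\Lambda/n$. With probability at least $1-e^{-\Lambda}$, for every $\rho$-regular $m_n$ with $\mathfrak l(m,m_n)\le\delta$ there is $p\in\mathcal Q$ with
$$\mathfrak l(p,m_n)\le\varepsilon,\qquad F(p)-F(m)\le C\big(\sqrt{\delta a}+a/\varepsilon+\varepsilon^2\big).$$

*Proof.* Let $J$ be the smallest integer with $6\cdot2^{-J}\le\varepsilon$. Set $r_j=\min(\delta,2^{1-j})$ and $f_0=\mathfrak c(\cdot,m)$. At level $j\ge1$, use the product of the $k$ walks with parameters $(m^l,\delta,4^j)$. A code yields a tuple $p(c)$, and we set $f_c=\mathfrak c(\cdot,p(c))$. This is a scheme of size $N_j=2\cdot4^j\Lambda$.

Order the centers of $m_n$ so that $d(m^l,m_n^l)\le\delta$. Let $G_j$ consist of the codes whose $l$-th component satisfies the bounds of Lemma 2 with $x=m_n^l$, for every $l$. Then $\Pi_j(G_j)\ge e^{-N_j}$. For $c\in G_j$, the function $h=f_c-\mathfrak c(\cdot,m_n)$ satisfies
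$$\|h\|_\infty\le6r_j,\qquad P_nh_+\le8r_j2^{-j}. \tag{6}$$

The first bound is the Lipschitz property. For the second, consider the two cases. If $\rho=1/n$, then $\psi_x$ bounds the increase of every single distance, and `Monotone` applies. For $k$-means, an observation in cluster $l$ has
$$h(Y_i)\le2\big(d(Y_i,p(c)^l)-d(Y_i,m_n^l)\big)_+,$$
and we apply (3) to the uniform weights on that cluster.

Since $m_n$ minimizes $F_n$, we have $P_nh\ge0$. Hence
$$P_n|h|\le2P_nh_+, \tag{7}$$
and so $P_nh^2\le96r_j^22^{-j}$. This bound and the first bound in (6) also hold at level $0$.

As $r_{j-1}\le2r_j$, Lemma 3 applies with $b_j=Cr_j$ and $v_j=Cr_j^22^{-j}$. With probability at least $1-e^{-\Lambda}$, it gives $c\in G_J$ with
$$(P-P_n)(f_c-f_0)\le C\sqrt a\sum_{j\le J}r_j2^{j/2}+Ca\sum_{j\le J}r_j4^j\le C\big(\sqrt{\delta a}+2^Ja\big).$$
By (6), $P_nf_c\le F_n(m_n)+16\cdot4^{-J}\le P_nf_0+16\cdot4^{-J}$. Take $p=p(c)$ and note that $3r_J\le\varepsilon$ and $2^J\le12/\varepsilon$. ∎

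**Lemma 5.** Assume `Growth`, and let $\rho,\Lambda,a$ be as in Lemma 4. With probability at least $1-e^{-\Lambda}$, every $\rho$-regular minimizer satisfies $\mathfrak l(m,m_n)\le Aa^{1/(2\gamma-1)}$, where $A$ depends only on $\gamma,c_{\mathsf g}$.

*Proof.* We may assume $a\le1$ and $A\ge4$. Put
$$\delta_i=2^iAa^{1/(2\gamma-1)},\qquad a_i=2^ia,\qquad\varepsilon_i=a_i^{1/3}.$$
Since $\gamma\ge2$, we have $\varepsilon_i\le\delta_i/4$. Apply Lemma 4 with $\delta_i,\varepsilon_i,2^i\Lambda$ for each $i\ge1$ with $\delta_i\le2$. The failure probabilities add up to at most $e^{-\Lambda}$.

If $\mathfrak l(m,m_n)>\delta_0$, then $\mathfrak l(m,m_n)\in(\delta_i/2,\delta_i]$ for one of these $i$. The corresponding tuple $p$ has $\mathfrak l(m,p)\ge\delta_i/4$. As $a_i^{2/3}=\sqrt{\varepsilon_ia_i}$, `Growth` gives
$$c_{\mathsf g}(\delta_i/4)^\gamma\le C\sqrt{\delta_ia_i}.$$
But $\delta_i^{2\gamma-1}\ge A^{2\gamma-1}a_i$, which is a contradiction for large $A$. ∎

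*Proof of Theorem 1.* Take $\rho=1/n$ and $\Lambda=k\log(4n)+t$. Part (ii) is Lemma 5. For (i) we may assume $a\le1$. Choose $m$ with $F(m)\le\inf F+\sqrt a$, and apply Lemma 4 with $\delta=1$ and $\varepsilon=\sqrt a$. It remains to note that $F(m_n)\le F(p)+2\varepsilon$. ∎

### C.2 Proof of Theorem 2

**Part (i).** Put $\Lambda=k\log(2k)+t$ and $a=\Lambda/n$. We show that, with probability at least $1-e^{-t}$, all minimizers satisfy
$$F(m_n)-F_n(m_n)\le C\sqrt a. \tag{8}$$
Hoeffding's inequality at a fixed near-minimizer of $F$ then proves (i), after replacing $t$ by $2t$.

We may assume $a\le1/4$. Let $J$ be the largest integer with $4^J\le1/a$. Call a level $j\in\{1,\dots,J\}$ *coarse* if $j\le J/4$, and *fine* otherwise. Set $f_0=0$ and fix $o\in\mathcal Y$.

*Schemes.* At a coarse level, code each center by the walk with parameters $(o,2,s)$, where $s=4^j$. At a fine level, use an equal mixture of this walk and a second scheme. The second scheme is uniform on the nonempty index sets of size at most $s$, and outputs the unweighted mean of the indexed observations. As before, take the product over the $k$ centers and set $f_c=\mathfrak c(\cdot,p(c))$.

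*Good codes.* At a coarse level, retain the centers of $m_n$ whose clusters have at least $\rho_jn$ elements, where $\rho_j=8^{-j}/k$. At a fine level, retain all centers with nonempty clusters. Replace each remaining center by the center of a fixed largest cluster, and call the resulting tuple $m_{n,j}$. Let $G_j$ be the set of codes that approximate each center of $m_{n,j}$ as follows.

- At a coarse level, require the bounds of Lemma 2 with $\rho=\rho_j$.
- At a fine level, if the cluster has more than $s$ elements, require those bounds with $\rho=s/n$.
- Otherwise, use the index set of the cluster, which reproduces the center exactly.

At a coarse level,
$$-\log\Pi_j(G_j)\le2ks\log(4k8^j)\le Cj4^j\Lambda.$$
There are at most $(en/s)^s$ index sets, so at a fine level
$$-\log\Pi_j(G_j)\le Cks\log(4n/s)\le C(J+1-j)4^j\Lambda.$$
Here we used $n\le4^{J+1}\Lambda$ and $k\log\Lambda\le k\log k+\Lambda\le2\Lambda$. At fine levels $J+1-j\le4j$. Thus at all levels we may take
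$$N_j=C\min(j,J+1-j)4^j\Lambda,$$
which is increasing in $j$ and satisfies $\sum_je^{-N_j}\le e^{-t}$.

*Increments.* Let $c\in G_j$ and $h=f_c-\mathfrak c(\cdot,m_n)$. On observations in retained clusters, $m_{n,j}$ and $m_n$ have the same cost. There $|h|\le C2^{-j}$, and the argument for (6) applies. The other observations form a fraction at most $8^{-j}$, and on them $|h|\le1$. Hence $P_nh_+\le C4^{-j}$, and (7) gives
$$P_nh^2\le C2^{-j}P_n|h|+8^{-j}\le C8^{-j}.$$
So we may take $v_j=C8^{-j}$. Take $b_j=1$ for $j\le J/4+1$. For larger $j$ we have $m_{n,j}=m_{n,j-1}$, and we may take $b_j=C2^{-j}$.

The bound of Lemma 3 is now at most
$$C\sqrt a\sum_{j}\sqrt{j2^{-j}}+Ca\sum_{j\le J/4+1}j4^j+Ca\sum_{j\le J}(J+1-j)2^j\le C(\sqrt a+2^Ja)\le C\sqrt a.$$
Finally, every $c\in G_J$ satisfies $F(m_n)\le F(m_{n,J})\le Pf_c+C2^{-J}$ and $P_nf_c\le F_n(m_n)+C4^{-J}$. Since $2^{-J}\le2\sqrt a$, this proves (8).

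**Part (ii).** For $k=1$ the minimizer is $1$-regular, and Lemma 5 applies. Let $k\ge2$.

A geodesic of length greater than $2/3$ contains a point at distance more than $1/(3k)$ from all centers of $m$. Adding this point to any $k-1$ centers does not increase $F$. By `Growth`, every tuple of $k-1$ centers therefore has objective at least $F(m)+\Delta$, where $\Delta=c_{\mathsf g}(3k)^{-\gamma}$.

Suppose a cluster of $m_n$ contains a fraction $\pi$ of the sample. Deleting its center shows that the empirical minimum with $k-1$ centers is at most $F_n(m)+\pi$. Apply (8) with $k-1$ centers, and Hoeffding's inequality at $m$. With probability at least $1-2e^{-t}$, we get
$$\Delta\le\pi+C\sqrt a$$
for all clusters of all minimizers.

If $C\sqrt a>\Delta/2$, the assertion is trivial for large $A$. Otherwise every minimizer is $\Delta/2$-regular on this event, and Lemma 5 applies with $\Lambda=k\log(8/\Delta)+t$. The total failure probability is at most $3e^{-t}$. Replace $t$ by $3t$. ∎

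## Appendix D Optimality of the Rate: Proof of Theorem 3

To attach a *flap* of height $L$ to a closed convex subset $K$ of a Hadamard space is to glue on the product $K\times[0,L]$ along $K\times\{0\}$. Gluing Hadamard spaces along closed convex subsets gives a Hadamard space [BH99, Theorem II.11.1].

Countably many flaps may be attached. Indeed, each instance of (1) involves only finitely many of them, and a Cauchy sequence either approaches the original space or eventually stays in one flap. We construct a bounded space and rescale it at the end.

**The space.** Put $\theta=10^{-5}$. Let $E$ be the product of the closed unit ball of $\ell_2$ with $[0,20]$, and let $z=(0,20)$. Regard $\mathbb R^N$ as a subspace of $\ell_2\times\{0\}$.

For each $N\ge32$ choose $U\subset\{\pm N^{-1/2}\}^N$ with $|U|\ge e^{N/8}$ and $\langle u,u'\rangle\le\frac12$ for $u\ne u'$. A greedy choice works, by Hoeffding's inequality. For $S\subset U$ define
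$$\delta=\frac\theta{4\sqrt N},\qquad W=\operatorname{conv}(\{0\}\cup\delta U),\qquad W_S=\{x\in W:\langle x,u\rangle\le\delta/2\text{ for all }u\in S\}.$$
For every $N$, attach the following flaps of height $1$ to $E$:

- three to $W$, with tips $a_1,a_2,a_3$ above $0$;
- three to $\{z\}$, with tips $z_1,z_2,z_3$;
- one to each $W_S$, with tip $y_S$ above $0$.

The result is a separable Hadamard space with diameter between $20$ and $23$.

**The distributions.** Fix $N$ and set $\beta=\delta^{\gamma-2}/4$. Let $\mu_0$ be uniform on the six tips $a_i,z_i$, and $\mu_1$ uniform on the $2N$ points $(\pm e_i,10)$.

For $u\in U$, let $\nu_u$ be the law of $y_S$ for a random set $S$. This set contains $u$ with probability $\frac12-\beta$ and every other element of $U$ with probability $\frac12$, independently. Put
$$P_u=(1-\theta-\theta\delta)\mu_0+\theta\mu_1+\theta\delta\,\nu_u,\qquad m_u=(\delta u,z).$$
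Let $F,H_0,H_1,H_2$ be the $2$-means objectives of $P_u,\mu_0,\mu_1,\nu_u$.

**Step 1: reduction to $W\times\{z\}$.** Given $q$, let $x$ be the projection of $q^1$ onto $W$. Set $\zeta_1=d(q^1,W)$, $\zeta_2=d(q^2,z)$ and $\zeta=\zeta_1+\zeta_2\le46$. Note that $H_0(x,z)=1+|x|^2/2$. We claim that, for a suitable order of the two centers,
$$H_0(q)\ge H_0(x,z)+\zeta/100.$$
This is clear if $H_0(q)\ge2$. Otherwise each of the six tips is within distance $4$ of a center. We can then order the centers so that $q^1$ is nearest to all $a_i$ and $q^2$ to all $z_i$.

If $q^1$ lies in the flap of $a_i$, then $d(q^1,a_i)^2=(1-\zeta_1)^2+|x|^2$. If not, the geodesic to $a_i$ passes through some $x'\in W$. The projection inequality $d(q^1,x')^2\ge\zeta_1^2+|x-x'|^2$ [Stu03, Proposition 2.6] then gives
$$d(q^1,a_i)\ge\sqrt{\zeta_1^2+|x-x'|^2}+\sqrt{1+|x'|^2}\ge\sqrt{(1+\zeta_1)^2+|x|^2}.$$
So the mean of the three squared distances is at least $1+|x|^2+\frac23\zeta_1$. For the $z_i$ it is likewise at least $1+\frac23\zeta_2$. This proves the claim.

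The cost is $46$-Lipschitz in the centers, and $\mu_0$ has weight at least $1-2\theta$. Therefore
$$F(q)\ge F(x,z)+\zeta/200. \tag{9}$$

**Step 2: the part common to all $u$.** We have $H_1(x,z)=101-g(x)$, where
$$g(x)=\frac1{2N}\sum_{i=1}^N(2|x_i|-|x|^2)_+.$$
At every point of $\delta U$, $g$ equals $g_*=\delta/\sqrt N-\delta^2/2$. On $W$ we have $|x_i|\le\delta/\sqrt N$. By convexity of the positive part,
$$(2|x_i|-|x|^2)_+\le(2|x_i|-\delta^2)_++\delta^2-|x|^2\le\frac{2g_*\sqrt N|x_i|}\delta+2\delta(\delta-|x|).$$
The Cauchy–Schwarz inequality now gives
$$g_*-g(x)\ge\big(N^{-1/2}-\tfrac32\delta\big)(\delta-|x|).$$
Also, $H_0(x,z)$ is at most $\delta(\delta-|x|)$ below its value on $\delta U$. Since $\theta N^{-1/2}=4\delta$, the function $(1-\theta-\theta\delta)H_0+\theta H_1$ at $(x,z)$ exceeds its constant value on $\delta U\times\{z\}$ by at least $\delta(\delta-|x|)$.

Write $x=\delta\sum_v\lambda_vv$ with $\lambda_v\ge0$ and $\sum_v\lambda_v\le1$. Let $\lambda=\lambda_{u'}$ be the largest coefficient. The bound on the inner products gives $|x|^2\le\delta^2(1+\lambda)/2$. Hence
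$$|x-\delta u'|\le2\delta(1-\lambda)\le8(\delta-|x|).$$

**Step 3: the tie is broken.** If $u'\notin S$, then $\delta u'\in W_S$, and $d(y_S,\delta u')=\sqrt{1+\delta^2}$. If $u'\in S$, then
$$d(y_S,\delta u')=\min_{x'\in W_S}\Big(|\delta u'-x'|+\sqrt{1+|x'|^2}\Big)=\frac\delta2+\sqrt{1+\frac{\delta^2}4}.$$
Indeed, with $\xi=\langle x',u'\rangle\le\delta/2$, the minimized expression is at least $\delta-\xi+\sqrt{1+\xi^2}$, which decreases in $\xi$. Equality holds at $x'=\delta u'/2$.

The squares of these two distances differ by at least $\delta/2$. Thus $H_2(\delta u',z)-H_2(\delta u,z)\ge\beta\delta/2$ for $u'\ne u$. Moreover, $H_2(\cdot,z)$ is $4$-Lipschitz on $W$. Together with Step 2,
$$F(x,z)-F(m_u)\ge\big(\tfrac18-4\theta\big)\delta|x-\delta u'|+\tfrac\theta8\,\delta^\gamma\,\mathbf 1_{u'\ne u}.$$
As $|x-\delta u|\le2\delta\le1$, the right side is at least $\theta2^{-\gamma-3}|x-\delta u|^\gamma$. Combine this with (9) and $\mathfrak l(m_u,q)\le\zeta+|x-\delta u|$. It follows that $P_u$ satisfies `Growth` at $m_u$, with a constant depending only on $\gamma$.

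**Step 4: information.** Let $P_*$ be the distribution obtained with $\beta=0$. Then
$$\mathrm{KL}(P_u\|P_*)\le\theta\delta\cdot4\beta^2=\theta\delta^{2\gamma-3}/4.$$
Choose the smallest $N\ge32$ with $n\delta^{2\gamma-1}\le\theta/128$. Then $\delta\ge cn^{-1/(2\gamma-1)}$.

For $u$ uniform on $U$, the mutual information between $u$ and the sample is at most $N/32$. By Fano's inequality, every estimator of $u$ errs with probability at least
$$1-\frac{N/32+\log2}{N/8}\ge\frac12.$$
Since $\mathfrak l(m_u,m_{u'})\ge\delta$ for $u\ne u'$, every estimator has loss at least $\delta/2$ with probability at least $\frac12$ under some $P_u$. ∎

## Appendix E Principal Geodesic Counterexample: Proof of Theorem 4

**A planar fact.** Let $K$ be the triangle with vertices $(\pm2,0)$ and $(0,1)$, inside the rectangle $R=[-2,2]\times[0,1]$. The unique line with the least mean squared distance to the vertices is horizontal at height $1/3$, and the minimum is $2/9$.

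A segment attains this value only if it contains the points $(\pm2,1/3)$, which lie in $R\setminus K$. By compactness there is $\varepsilon_0\in(0,1/9]$ such that
$$\frac13\sum_{v}\min\big(1,d(v,\sigma')^2\big)\ge\frac29+\varepsilon_0\quad\text{for all segments }\sigma'\subset K, \tag{10}$$
where $v$ runs through the vertices. Put $L=8/\varepsilon_0$ and $\varepsilon=\varepsilon_0/8$.

**The space and the distributions.** Glue copies $R_u$, $u\in\mathbb N$, of $R$ along $K$ to obtain a Hadamard space $B$. For each finite $S\subset\mathbb N$, attach a flap of height $L$ to the convex set $B_S=K\cup\bigcup_{u\in S}R_u$.

Fix a large $M$. For $u\le M$, let $P_u$ be the law of the point $(v,L)$ in the flap of $S$. Here $v$ is a uniform vertex, and the independent random set $S$ contains $u$ and each other label up to $M$ independently with probability $\varepsilon$. The best segment in $R_u$ shows that $\inf F\le L^2+2/9$.

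**The cost of a segment.** A segment $\sigma$ has positive height in at most two flaps. It splits into at most three geodesics, each lying in $B$ or in one flap. Their vertical projections are geodesics of $B$, and each meets at most two of the sets $R_u\setminus K$. So $\sigma$ projects into $B_{S_\sigma}$ for a set $S_\sigma$ of at most six labels.

Let $y=(v,L)$ lie in the flap of $S$, and assume that $\sigma$ has no point of positive height in this flap. For $q\in\sigma$ there is $x\in B_S$ with
$$d(y,q)=\sqrt{L^2+d(v,x)^2}+d(x,q). \tag{11}$$
Hence $d(y,q)^2\ge L^2+d(v,q)^2$ and $d(y,q)\ge L+d(q,B_S)$.

Suppose also that $S\cap S_\sigma=\emptyset$. Then $d(q,B_S)$ is at least the height of $q$, and at least the distance from the vertical projection of $q$ to $K$. So $d(q,B_S)\ge d(q,K)/2$. In particular, $d(y,q)^2\ge L^2+1$ whenever $d(q,K)>1/L$.

The remaining points of $\sigma$, if any, form a subsegment. By convexity of the metric, they lie within $1/L$ of a segment $\sigma'\subset K$. Therefore
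$$\mathfrak c(y,\sigma)\ge L^2+\min\big(1,d(v,\sigma')^2\big)-2/L.$$

Each single flap has probability at most $\omega=(1-\varepsilon)^{M-1}$. If $u\notin S_\sigma$, then $S$ meets $S_\sigma$ with probability at most $6\varepsilon$. In that case (10) gives, for large $M$,
$$F(\sigma)\ge(1-2\omega)L^2+(1-6\varepsilon-2\omega)\Big(\frac29+\frac{3\varepsilon_0}4\Big)\ge L^2+\frac29+\frac{\varepsilon_0}4.$$

**Information.** Let $u$ be uniform on $\{1,\dots,M\}$. Given the sample, $u$ is uniform on the intersection $I$ of the $n$ observed sets. The number $|I|-1$ is binomial with parameters $M-1$ and $\varepsilon^n$. Thus
$$\mathbb P(u\in S_{\hat\sigma_n})\le\mathbb E[6/|I|]\le\tfrac12$$
for large $M$. Rescaling the space completes the proof. ∎

**Remark.** The same example rules out distribution-free uniform convergence for the classical cost $d(y,q)^2$. Take a point of $R\setminus K$ and its copies in $R_u$ and $R_{u'}$, where $u'\in I\setminus\{u\}$. They have the same value of $F_n$. By (11), their values of $F$ differ by at least a positive constant that does not depend on $n$ or $M$.
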